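# Normed simulations without finite invisible nondeterminism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffioen and Vaandrager proved that normed forward and backward simulations are complete for trace inclusion when the specification has finite invisible nondeterminism. We give a rule with the same local character that is complete under *countable* invisible nondeterminism, and hence for all countable automata. Unlike earlier methods that avoid the finiteness hypothesis, it never refers to an infinite sequence. We then determine when its norms can be written in standard ordinal notation. For countable automata, Veblen terms suffice exactly when runs of the specification can be chosen in a Borel way, and the Veblen index needed is governed by the Borel class of the choice. We also show that the rule uses an auxiliary structure of the least possible size.

## 1. Background and results

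We use the automata of [GV]: labelled transition systems with a nonempty set of start states and an internal action τ. Write $A\le_T B$ if every finite or infinite trace of $A$ is a trace of $B$. An automaton is *countable* if it has countably many states and actions.

Let $B^+$ be $B$ with a fresh, unique start state $\iota$ that has τ-steps to the start states of $B$. A *run* for a finite or infinite word $x_1x_2\cdots$ is a sequence $u_0=\iota,u_1,u_2,\dots$ in which $u_i$ is reachable from $u_{i-1}$ by a fragment with trace $x_i$. The traces of $B$ are exactly the words that have a run.

If $B$ has finite invisible nondeterminism (*fin*), each finite word has finitely many runs. We say that $B$ has *countable invisible nondeterminism* (*cin*) if each finite word has countably many runs.

### Previously known results

**Local methods.** Griffioen and Vaandrager [GV, §6] prove the following. If $B$ has fin and $A\le_T B$, then for some $C$ there are a normed history relation from $A$ to $C$ and an image-finite normed backward simulation from $C$ to $B$. All proof obligations concern single steps. The earlier completeness theorems [AL, KS, LV, Si] also assume finite nondeterminism.

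**Infinite prophecy.** Hesselink [H], Schellhorn [Sc], and Lamport and Merz [LM] obtain completeness without fin. Their completeness proofs add a variable holding an entire infinite behaviour or an infinite sequence of predictions. The refinement mapping then chooses a run for each such sequence. Even for countable automata, the certificate is therefore a function on a space of infinite sequences.

**An obstruction.** Trace inclusion for countably branching automata is $\Pi^1_2$-complete [Si]. This rules out a complete method based only on countable relations and well-founded norms.

### New results

Section 2 defines *ranked simulations*. A configuration holds a state of $A$ and finitely many delayed copies of $B$, each with an ordinal variable. Each proof obligation concerns one step of $A$ or one step of $B^+$.

**Theorem 1.** A ranked simulation from $A$ to $B$ implies $A\le_T B$. Conversely, if $B$ has cin and $A\le_T B$, there is a ranked simulation from $A$ to $B$. If both automata are countable, its norms can be taken below $\omega_1$.

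A ranked simulation has *level* $\gamma$ if its norms are Veblen terms of index $\gamma$, in the sense of Section 2. For countable automata this is a countable certificate. Its validity is an arithmetical condition together with well-foundedness of countable orders, as in [GV].

A *selector* assigns to each execution of $A$ with infinite trace a run for that trace. Executions and runs carry the product of the discrete topologies. All Borel classes below are boldface.

**Theorem 2.** Let $A$ and $B$ be countable, let $A\le_T B$, and let $1\le\gamma<\omega_1$.

- (a) If there is a $\Sigma^0_{\omega^\gamma}$-measurable selector, there is a ranked simulation of level $\gamma$.
- (b) If there is a ranked simulation of level $\gamma$, there is a $\Sigma^0_{\omega^\gamma+2}$-measurable selector.

In particular, a ranked simulation of some level exists if and only if a Borel selector exists.

**Corollary 3.** For countable automata with $A\le_T B$:

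- (i) If each infinite trace of $A$ has a σ-compact set of runs in $B$, there is a ranked simulation of some level.
- (ii) Level $\gamma+1$ proves strictly more inclusions than level $\gamma$.
- (iii) Some inclusions have a ranked simulation, but none of any level.

Under fin the sets of runs are compact. So (i) weakens the hypothesis of [GV] while keeping certificates countable. It includes every countable specification with countably many runs per infinite trace.

The ordinal variables range over $\omega_1$. The next result shows that no countable structure can replace $\omega_1$, and that no rule of this kind covers all automata. An *$\mathfrak M$-rule* is a first-order proof rule that may use a well-founded relation and a fixed structure $\mathfrak M$ (Section 8).

**Theorem 4.** The least size of a structure $\mathfrak M$ admitting an $\mathfrak M$-rule that is sound and complete for countable automata is $\aleph_1$. No $\mathfrak M$-rule, for any $\mathfrak M$, is sound and complete for all automata.

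The lower bound $\aleph_1$ is Sistla's obstruction. Theorem 1 attains it.

**Sources of ideas.** Multiple copies and buffers appear in simulations of finite automata [E, HLL], and [HLL] relates buffers to continuous choices of runs. Our ordinal variables adapt Shoenfield's tree [Sh] and resemble size-change termination [LJB]. Klarlund [Kl] connected progress measures with descriptive set theory. Section 6 combines the representation of Borel sets by tree orders, due to Debs and Saint Raymond [DSR], with a recursion modelled on Marcone and Montalbán [MM]. Section 5 uses a theorem of [MM].

## 2. Ranked simulations

A *thread* is a pair $(u,w)$, where $u$ is a state of $B^+$ and the *buffer* $w$ is a finite word of external actions. The buffer holds the actions that $A$ has performed and this thread has not yet matched. Threads have two kinds of steps:

- *internal*: $(u,w)\to(v,w)$, if $u\xrightarrow{\tau}v$;
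- *external*: $(u,aw)\to(v,w)$, if $u\xrightarrow{a}v$.

A *configuration* $k$ has:

- a state $s_k$ of $A$;
- a finite set $I_k$ of names, with a thread for each name;
- an invariant, which is a finite set of constraints $\rho_i<\rho_j$ or $\rho_i=\rho_j$ with $i,j\in I_k$;
- an ordinal *norm* $n_k(\rho)$ for each $\rho\in\omega_1^{I_k}$ satisfying the invariant.

Such a $\rho$ is called *admissible*. Distinct configurations may have the same state and threads, so history variables are built in. Assignments are tacitly restricted to the relevant names.

**Definition.** A *ranked simulation* is a set $K$ of configurations with two properties. First, for each start state $s$ of $A$, some $k\in K$ has state $s$, the single thread $(\iota,\varepsilon)$, and an empty invariant. Second, each $k\in K$ satisfies one of the following clauses.

**(Wait)** Some thread of $k$ has an empty buffer. For each step $s_k\xrightarrow{a}t$ there is $k'\in K$ with state $t$ whose threads are some of those of $k$, with $a$ appended to the buffers if $a\ne\tau$. Every $\rho$ admissible for $k$ is admissible for $k'$, and
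$$n_{k'}(\rho)\le n_k(\rho),\qquad\text{strictly if }a\neq\tau .$$

**(Move)** There are $i\in I_k$, a step from thread $i$ to a thread with a new name $j$, and $k'\in K$ with state $s_k$ whose threads are among $j$ and those of $k$, such that the following holds. Let $\rho$ be admissible for $k$. Extend it by $\rho_j=\rho_i$ if the step is internal, and by any $\rho_j<\rho_i$ if it is external. Then the extension is admissible for $k'$, and
$$n_{k'}(\rho)<n_k(\rho).$$

In (Move) we say that $i$ *spawns* $j$.

### Veblen norms

Let $\varphi_0(\alpha)=\omega^\alpha$. For $\gamma>0$, let $\varphi_\gamma$ enumerate the common fixed points of the $\varphi_\delta$ with $\delta<\gamma$. A *$\gamma$-term* is built from variables and $0$ using $+$ and the $\varphi_\delta$ with $\delta<\gamma$. We use two standard facts; see [MM, §2.1].

**(V1)** The function $\varphi_\gamma$ is strictly increasing. A $\gamma$-term whose arguments are below $\varphi_\gamma(\alpha)$ has value below $\varphi_\gamma(\alpha)$.

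**(V2)** For each linear order $X$, the $\gamma$-terms in constants $c_x$ ($x\in X$), taken up to normal form, form a linear order $\varphi(\gamma,X)$. Comparison is computable from the orders on $\gamma$ and $X$, and depends on $X$ only through the relative order of the constants involved. If $X$ is a set of ordinals, it agrees with comparison of values under $c_x=\varphi_\gamma(x)$.

For $1\le\gamma<\omega_1$, a ranked simulation has **level $\gamma$** if there is a countable ordinal $\kappa\ge1$ such that each $n_k$ is a $\gamma$-term in the *atoms*
$$\varphi_\gamma(\kappa\cdot\rho_i+c)\qquad(i\in I_k,\ c<\kappa).$$

By (V2), each instance of (Wait) or (Move) then depends only on the relative order of finitely many $\rho_i$. It can be checked by finitely many comparisons of terms, without reference to $\omega_1$.

### An example

Let $A$ have one state, with loops $a$ and $b$. Let $B$ have start states $\infty,0,1,2,\dots$, one further state $\top$, and steps
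$$\infty\xrightarrow{a}\infty,\qquad m+1\xrightarrow{a}m,\qquad 0\xrightarrow{b}\top,\qquad \top\xrightarrow{a,b}\top .$$
Thus $B$ guesses when the first $b$ occurs.

No finite chain of normed forward and image-finite normed backward simulations leads from $A$ to $B$. To see this, consider the property that some finite set $S$ of start states generates all words $a^mb$. A forward simulation preserves it: choose one related start state for each member of $S$. An image-finite backward simulation preserves it too: each of the finitely many states related to members of $S$ is τ-reachable from a start state. But $A$ has this property and $B$ does not.

Here is a ranked simulation of level 1, with empty invariants and with all choices of names from $\mathbb N$ allowed. The atoms $\varphi_1(\rho_i)$ of the first and second thread are written $X$ and $Y$. To *advance* a thread is to spawn its successor and discard the parent.

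| Threads | Norm | Clause |
|---|---|---|
| $(\iota,\varepsilon)$ | $X+X+2$ | spawn $(\infty,\varepsilon)$ |
| $(\iota,a^m),(\infty,\varepsilon)$ | $X+Y+1$ | wait; on $b$ discard the second thread |
| $(\iota,a^{m+1}),(\infty,a)$ | $X+Y$ | advance the second thread |
| $(\iota,a^mb)$ | $X+1$ | advance to $(m,a^mb)$ |
| $(m,a^mb)$, or $(\top,a)$, or $(\top,b)$ | $X$ | advance |
| $(\top,\varepsilon)$ | $X+1$ | wait |

## 3. Soundness

Let $K$ be a ranked simulation. Fix an initial configuration for each start state, and a clause with witnesses for each configuration. An execution $e$ of $A$ then determines a *play* $k_0,k_1,\dots$. At a Move configuration, make the move. At a Wait configuration, consume the next step of $e$, and stop if there is none.

We attach *tokens* to the threads of the play. The initial thread carries the root token, labelled $\iota$. A thread spawned by an internal step carries its parent's token. A thread spawned by an external step into a state $v$ carries a new token, labelled $v$, which is a child of its parent's token. The tokens form a countable tree $V_e$. Induction along the play gives two facts.

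**(P1)** Suppose the trace consumed so far is $x_1\cdots x_m$. A thread whose token has depth $d$ satisfies $d\le m$, has buffer $x_{d+1}\cdots x_m$, and has a state τ-reachable from the label of its token. Hence the labels along a path from the root of $V_e$ form a run for a prefix of $\mathrm{trace}(e)$.

**(P2)** Assign countable ordinals to the tokens created in an initial part of the play, with children receiving smaller values than their parents. Give each thread the value of its token. Along that part of the play, these assignments are admissible and the norm never increases. It decreases at every transition other than those consuming a τ-step of $A$.

Let $e$ be finite, with trace $x$. Give tokens of depth $d$ the value $|x|-d$. By (P2) the play has finitely many moves, so it ends in a Wait configuration with $e$ exhausted. That configuration has a thread with an empty buffer. By (P1), $x$ is a trace of $B$. Every finite trace of $A$ comes from a finite execution, so this covers all finite traces.

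Now let $e$ have infinite trace $x$. The play either makes infinitely many moves or consumes all of $e$. In both cases it has infinitely many transitions at which the norm must decrease. If $V_e$ had no infinite branch, its rank function would take values in $\omega_1$, and (P2) would give an infinite descending sequence of ordinals. So $V_e$ has an infinite branch, and its labels form a run for $x$. Thus $A\le_T B$. ∎

## 4. Completeness

Let $P$ be the tree consisting of a formal root and the finite executions of $A$ whose last step is external, ordered by the prefix order $\sqsubset$. The trace $x_p$ of $p\in P$ has length equal to the height $|p|$ of $p$. The infinite branches of $P$ correspond to the executions with infinite trace. For a finite execution $e$, let $p(e)$ be its longest prefix in $P$, or the root if there is none.

A *schedule* assigns to each $p\in P$ a finite prefix-closed set $\Gamma_p$ of finite executions of $B^+$ such that:

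- $\Gamma_{\mathrm{root}}=\{\iota\}$, and $p\sqsubset q$ implies $\Gamma_p\subseteq\Gamma_q$;
- the trace of each $f\in\Gamma_p$ is a prefix of $x_p$, and at least one such trace equals $x_p$.

A *ranking* of a prefix-closed set of executions is a map $\rho$ into $\omega_1$ that is unchanged when an execution is extended by a τ-step, and decreases when it is extended by an external step.

**Lemma 5.** Suppose we have a schedule and an ordinal $N_p(\rho)$ for each ranking $\rho$ of each $\Gamma_p$. Suppose $N_q(\rho)<N_p(\rho)$ whenever $q$ is a child of $p$ and $\rho$ is a ranking of $\Gamma_q$. Then there is a ranked simulation. Its norms are countable if all $N_p(\rho)$ are. It has level $\gamma$ if the $N_p$ are $\gamma$-terms in atoms with a common $\kappa$.

*Proof.* We use executions $f$ of $B^+$ as names. When the trace of $A$ so far is $x$, the name $f$ denotes the thread $(\mathrm{last}(f),w)$ with $\mathrm{trace}(f)\,w=x$. Each invariant says that $\rho$ is a ranking. Put $H_p=\omega^{N_p+1}$. There are two kinds of configurations.

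- For each finite execution $e$ of $A$, the configuration $[e]$ has state $\mathrm{last}(e)$, names $\Gamma_{p(e)}$, and norm $H_{p(e)}+\omega$.
- Let $q$ be a child of $p$. List $\Gamma_q\setminus\Gamma_p$ in order of length as $f_1,\dots,f_m$. Here $m\ge1$, since some member of $\Gamma_q$ has trace $x_q$. For $0\le j<m$, the configuration $[q,j]$ has state $\mathrm{last}(q)$, names $\Gamma_p\cup\{f_1,\dots,f_j\}$, buffers computed from $x_q$, and norm $H_p+(m-j)$.

The configurations $[s]$ for start states $s$ satisfy the initial condition.

Each $[e]$ satisfies (Wait). The schedule supplies a thread with an empty buffer. A τ-step to $t$ leads to $[e\,\tau\,t]$, which has the same norm. An external step extends $e$ to a child $q$ of $p(e)$ and leads to $[q,0]$, which has a smaller norm.

Each $[q,j]$ satisfies (Move), by spawning $f_{j+1}$ from its immediate prefix. This leads to $[q,j+1]$, or to $[q]$ if $j+1=m$. In the last case the norm decreases because $H_q+\omega\le H_q\cdot2<H_p$.

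The norms are obtained from the $N_p$ using only $0$, $+$ and $\varphi_0$. This gives the last two claims. ∎

For each triple $(u,a,v)$, fix a fragment of $B^+$ from $u$ to $v$ with trace $a$, if one exists. Concatenating these fragments turns a finite run $r$ into an execution $f(r)$. Any ranking defined on $f(r')$ satisfies
$$\rho(f(r'))<\rho(f(r))\quad\text{whenever $r$ is a proper prefix of $r'$.}\tag{1}$$

**Proof of completeness in Theorem 1.** Assume that $B$ has cin and $A\le_T B$. For each finite trace $y$ of $A$, list its runs as $r_{y,0},r_{y,1},\dots$, allowing repetitions. Let $\Gamma_p$ be the prefix closure of
$$\{f(r_{y,j}) : y\text{ is a prefix of }x_p,\ j\le|p|\}.$$
This is a schedule.

Consider pairs $(p,\rho)$ with $\rho$ a ranking of $\Gamma_p$. Call $(q,\rho')$ a successor of $(p,\rho)$ if $q$ is a child of $p$ and $\rho'$ extends $\rho$.

Suppose there were an infinite chain of successors. It determines an infinite trace of $A$, which has a run $r$. For each finite prefix $r'$ of $r$, the execution $f(r')$ eventually enters the schedule along the chain. By (1), the union of the rankings gives an infinite descending sequence of ordinals, a contradiction.

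So the successor relation is well-founded. Let $N_p(\rho)$ be the rank of $(p,\rho)$ in it, and apply Lemma 5. If $A$ is countable, each pair has countably many successors, since all values of $\rho'$ are at most $\rho(\iota)$. The ranks are then countable. ∎

**The case of fin.** If $B$ has fin, level 1 suffices, for automata of any size. Schedule $f(r)$ for all runs $r$ of prefixes of $x_p$. Let $N_p$ be the sum of $\varphi_1(\rho(f(r)))$ over the finitely many runs $r$ for $x_p$. If $q$ is a child of $p$, each summand of $N_q$ is below the largest summand of $N_p$, by (1). Hence $N_q<N_p$ by (V1).

**Liveness.** Theorem 1 also handles Büchi conditions, through the usual encoding by counters. For an automaton $C$ with accepting set $F$, let $C^\sharp$ have states $(s,m)$ with $m\in\mathbb N$, where $m$ is arbitrary initially. Each step $s\xrightarrow{a}t$ gives steps $(s,m+1)\xrightarrow{a}(t,m)$, and also $(s,0)\xrightarrow{a}(t,m)$ if $s\in F$. The infinite executions of $C^\sharp$ project onto exactly the accepting executions of $C$.

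Add to $B^\sharp$ start states $m\in\mathbb N$ with $m+1\xrightarrow{a}m$ for all external $a$. The result $B'$ has every finite trace and no new infinite ones, and it has cin if $B$ does. Inclusion of accepted infinite traces is equivalent to $A^\sharp\le_T B'$.

## 5. From Veblen norms to selectors

We use the following result. Here $Z^{(\lambda)}$, for a limit ordinal $\lambda$, is the join of the iterated Turing jumps of $Z$ below $\lambda$.

**Theorem (Marcone–Montalbán [MM, Theorem 3.6]).** Let $\gamma$ be a $Z$-computable well-order and $X$ a $Z$-computable linear order. If $\varphi(\gamma,X)$ has a $Z$-computable infinite descending sequence, then $Z^{(\omega^\gamma)}$ computes an infinite descending sequence in $X$.

**Proof of Theorem 2(b).** Take a ranked simulation of level $\gamma$ with parameter $\kappa$, and fix witnesses as in Section 3. Only countably many configurations occur in plays. Let $e$ be an execution with infinite trace.

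Order $V_e$ by the Kleene–Brouwer order. Descendants are smaller than their ancestors. Incomparable tokens are compared by the creation times of the siblings at which their paths separate, with earlier meaning smaller. Order $X_e=V_e\times\kappa$ lexicographically, comparing tokens first.

In each norm of the play, replace the atom $\varphi_\gamma(\kappa\cdot\rho_i+c)$ by the constant indexed by $(v,c)$, where $v$ is the token of thread $i$. This gives a sequence in $\varphi(\gamma,X_e)$. We claim that it never increases, and that it decreases infinitely often.

To check a finite initial part, number its tokens by natural numbers $\rho(v)$ in increasing Kleene–Brouwer order. Then (P2) applies, and $(v,c)\mapsto\kappa\cdot\rho(v)+c$ preserves order. By (V2), the inequalities from (P2) hold in $\varphi(\gamma,X_e)$. This proves the claim.

Let $Z_e$ code the play, its terms, and fixed presentations of $\gamma$ and $\kappa$. It depends continuously on $e$. Naming tokens by their creation times makes $X_e$ uniformly computable from $Z_e$. Put $\lambda=\omega^\gamma$ and $J_e=Z_e^{(\lambda)}$. By the cited theorem, $J_e$ computes an infinite descending sequence in $X_e$. Choose the least program that does so.

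The tokens in this sequence never increase. They are not eventually constant, since $\kappa$ is well-ordered. Suppose they eventually lie in the subtree at $v$. Then they are eventually proper descendants of $v$. The creation times of the children of $v$ through which they pass never increase, so this child is eventually constant. By induction, the tokens converge to an infinite branch of $V_e$. Let $g(e)$ be its sequence of labels. By (P1), $g$ is a selector.

It remains to bound the class of $g$. That a given program computes an infinite descending sequence is a $\Pi^0_2$ condition on $J_e$. That almost all of its outputs lie in the subtree at a given token is a $\Sigma^0_2$ condition. Hence "$g(e)_d=u$" is a $\Sigma^0_3$ condition on $J_e$.

Each bit of $J_e$ defines a set of executions of Borel class below $\lambda$. So $\Sigma^0_1$ conditions on $J_e$ define $\Sigma^0_\lambda$ sets, and $\Sigma^0_3$ conditions define $\Sigma^0_{\lambda+2}$ sets. ∎

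## 6. From selectors to Veblen norms

We weaken the order on $P$ until the selector becomes continuous. At the same time we construct terms that turn an assignment decreasing along the weaker order into one decreasing along the original order.

### 6.1 Tame thinnings

In this section a *tree* is a countable strict partial order $(T,\sqsubset)$ with a least element, in which the predecessors of each node form a finite chain. Its *branches* are its infinite downward closed chains. They form a space $[\sqsubset]$, whose basic open sets consist of the branches through a given node.

A *thinning* of $\sqsubset$ is a tree order $\prec$ on the same set that is contained in $\sqsubset$. It has the same root. Downward closure gives a continuous map $\pi:[\prec]\to[\sqsubset]$. The thinning *resolves* a set $E\subseteq[\sqsubset]$ if $\pi^{-1}(E)$ is clopen.

An assignment $v$ of ordinals to nodes is *$\prec$-decreasing* if $q\prec q'$ implies $v_q>v_{q'}$.

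A thinning is **$\gamma$-tame** if there are $\gamma$-terms $t_p$, in the variables $v_q$ with $q\sqsubseteq p$, such that
$$t_p(v)>t_{p'}(v)\tag{2}$$
whenever $p\sqsubset p'$ and $v$ is $\prec$-decreasing on $\{q:q\sqsubseteq p'\}$.

A $\gamma$-tame thinning of a $\gamma$-tame thinning is $\gamma$-tame: substitute the terms of the second for the variables in the terms of the first.

**Lemma 6.** Every open set $U\subseteq[\sqsubset]$ is resolved by a $0$-tame thinning.

*Proof.* Let $o$ be the root. Let $O$ be the set of nodes $p\ne o$ such that all branches through $p$ lie in $U$. Then $O$ is upward closed, and a branch lies in $U$ exactly when it meets $O$.

Put $p\prec q$ if $p\sqsubset q$ and one of the following holds: $p=o$; both nodes are in $O$; neither node is in $O$. This is a tree order. A $\prec$-branch maps into $U$ exactly when its node of height 1 is in $O$. So $U$ is resolved.

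Put $t_p=v_p$ for $p\in O$, and $t_p=v_o+v_p$ for $p\notin O$. Let $p\sqsubset p'$. If both or neither are in $O$, then $p\prec p'$, and (2) follows. Otherwise $p\notin O$ and $p'\in O$, and $t_{p'}=v_{p'}<v_o\le t_p$. ∎

The next lemma combines infinitely many thinnings while keeping each term finite. Call a set *$\gamma$-small* if it or its complement is $\Sigma^0_\xi$ for some $\xi<1+\omega^\gamma$. Thus the $0$-small sets are the open sets and the closed sets.

**Lemma 7.** Suppose that, in every tree, each $\gamma$-small set is resolved by a $\gamma$-tame thinning. Then any sequence $E_0,E_1,\dots$ of $\gamma$-small sets is resolved by a single $(\gamma+1)$-tame thinning. Moreover, its terms are $\gamma$-terms in the expressions $\varphi_\gamma(v_q)$.

*Proof.* **The orders.** We define successive thinnings $\prec_n$, starting with $\prec_0\,=\,\sqsubset$. Write $h_n$ for height in $\prec_n$.

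For each node $r$ with $h_n(r)=n$, consider the cone $T_r=\{q:r\preceq_n q\}$, ordered by $\prec_n$. The preimage of $E_n$ in its branch space is $\gamma$-small. Resolve it by a $\gamma$-tame thinning $\prec^{n,r}$ with terms $t^{n,r}_p$. Put $p\prec_{n+1}q$ if either

- $h_n(p)<n$ and $p\prec_n q$, or
- $p$ and $q$ lie in the same cone $T_r$ and $p\prec^{n,r}q$.

This is a thinning of $\prec_n$. It resolves $E_n$, since the cones partition its branch space into clopen sets.

Heights never increase as $n$ grows. A node with $h_n(p)\le n$ keeps its predecessors and its descendants at this stage, and therefore at all later stages.

Let $\prec$ be the intersection of the $\prec_n$. On $\{q:q\sqsubseteq p\}$ it agrees with $\prec_n$ for all $n>h_0(p)$, so it is a tree order. It is a thinning of every $\prec_{n+1}$, so it resolves every $E_n$.

**The terms.** Define
$$S^n_p=\begin{cases}\varphi_\gamma(v_p)&\text{if }h_n(p)<n,\\[2pt] t^{n,r}_p\,[\,v_q:=S^{n+1}_q\,]&\text{if }r\preceq_n p\text{ and }h_n(r)=n.\end{cases}$$
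This recursion terminates: it refers only to nodes $q\sqsubseteq p$, and the first case applies to all of them once $n>h_0(p)$. Each $S^n_p$ is a $\gamma$-term in the expressions $\varphi_\gamma(v_q)$ with $q\sqsubseteq p$.

Fix $p'$, and let $v$ be $\prec$-decreasing on $D=\{q:q\sqsubseteq p'\}$. We show by downward induction on $n$ that $q\mapsto S^n_q(v)$ is $\prec_n$-decreasing on $D$. For $n>h_0(p')$, this holds because $\varphi_\gamma$ is strictly increasing.

For the induction step, let $q\prec_n q'$ in $D$. There are three cases.

1. *$h_n(q')<n$.* Then $q\prec q'$, so $\varphi_\gamma(v_q)>\varphi_\gamma(v_{q'})$.

2. *$h_n(q)\ge n$.* Both nodes lie in one cone $T_r$. By induction, $S^{n+1}$ is $\prec^{n,r}$-decreasing on $T_r\cap D$. Tameness of $\prec^{n,r}$ gives $S^n_q>S^n_{q'}$.

3. *$h_n(q)<n\le h_n(q')$.* Let $T_r$ be the cone containing $q'$. Each $q''\in T_r\cap D$ satisfies $q\prec_{n+1}q''$. By induction, $S^{n+1}_{q''}<S^{n+1}_q=\varphi_\gamma(v_q)$. Since $S^n_{q'}$ is a $\gamma$-term in these values, (V1) gives $S^n_{q'}<\varphi_\gamma(v_q)=S^n_q$.

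The terms $S^0_p$ therefore satisfy (2). ∎

**Lemma 8.** The hypothesis of Lemma 7 holds for every countable $\gamma$.

*Proof.* We use induction on $\gamma$. The case $\gamma=0$ is Lemma 6, since resolving a set also resolves its complement.

Let $\gamma>0$, and let $E$ be $\gamma$-small. Then $E\in\Sigma^0_{1+\omega^\delta\cdot m}$ for some $\delta<\gamma$ and finite $m$.

We claim that, for each set in $\Sigma^0_{1+\omega^\delta+\eta}$, there are countably many $\delta$-small sets such that any thinning resolving them makes the preimage of the set $\Sigma^0_{1+\eta}$. For $\eta=0$, the set is a countable union of $\delta$-small sets. For $\eta>0$, write it as a countable union of complements of sets in classes $\Sigma^0_{1+\omega^\delta+\eta'}$ with $\eta'<\eta$, and use induction on $\eta$. This proves the claim.

By Lemma 7 for $\delta$, such a family is resolved by a $(\delta+1)$-tame thinning, which is $\gamma$-tame. After $m$ successive thinnings of this kind, the preimage of $E$ is open. Apply Lemma 6 and compose. ∎

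### 6.2 Proof of Theorem 2(a)

Let $g$ be a $\Sigma^0_{\omega^\gamma}$-measurable selector, regarded as a function on the branches of $P$. Each set $\{e:g(e)_i=u\}$ is a countable union of $\gamma$-small sets. By Lemmas 7 and 8, there is a thinning $\prec$ of $P$ for which $G=g\circ\pi$ is continuous. It comes with terms $t_p$ that satisfy (2) and are $\gamma$-terms in the $\varphi_\gamma(v_q)$.

**Finite runs.** Suppose $q$ lies on a $\prec$-branch. Let $r_q$ be the longest sequence $(u_0,\dots,u_l)$, with $l$ at most the $\prec$-height of $q$, that is a prefix of $G(b)$ for every $\prec$-branch $b$ through $q$. If $q$ lies on no $\prec$-branch, let $r_q$ equal the value at its $\prec$-parent. At the root, the value is $(\iota)$ in either case.

Each $r_q$ is a run for a prefix of $x_q$. If $q\prec q'$, then $r_q$ is a prefix of $r_{q'}$. By continuity of $G$, the lengths of the $r_q$ tend to infinity along every $\prec$-branch.

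So there is no infinite $\prec$-chain on which $r_q$ is constant. Since $P$ is countable, there are a countable ordinal $\kappa\geq1$ and a map $d:P\to\kappa$ such that
$$q\prec q'\ \text{ and }\ r_q=r_{q'}\quad\Longrightarrow\quad d(q)>d(q').\tag{3}$$

**The schedule.** Since $A\le_T B$, we can choose a run $r^*_q$ for each $x_q$. Let $\Gamma_p$ be the prefix closure of $\{f(r_q),f(r_q^*):q\sqsubseteq p\}$. This is a schedule.

**The norm.** Given a ranking $\rho$ of $\Gamma_p$, put
$$v_q=\kappa\cdot\rho(f(r_q))+d(q)\qquad(q\sqsubseteq p).$$
This assignment is $\prec$-decreasing. Indeed, let $q\prec q'$. If $r_q=r_{q'}$, use (3). Otherwise use (1) and $d(q')<\kappa$.

Put $N_p(\rho)=t_p(v)$. By (2), these ordinals satisfy the hypothesis of Lemma 5. Each $\varphi_\gamma(v_q)$ is an atom, so Lemma 5 gives a ranked simulation of level $\gamma$. ∎

## 7. Proof of Corollary 3

**(i)** The Arsenin–Kunugui theorem [Ke, 18.18] says that a Borel subset of a product of Polish spaces with σ-compact sections has a Borel uniformization. Apply it to the closed set of pairs $(e,r)$ in which $e$ is a branch of $P$ and $r$ is a run for its trace. All sections are nonempty, so we obtain a Borel selector. Now use Theorem 2(a).

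For the other parts, let $\Delta$ be a countable alphabet, and let $F\subseteq\Delta^\omega\times\mathbb N^\omega$ be closed with full first projection. Let $A$ have one state and a loop for each letter. The states of $B_F$ are the finite initial segments of pairs in $F$, and its start state is the empty pair. A step extends both components by one symbol and is labelled with the new symbol of the first. Then $A\le_T B_F$, and selectors correspond to uniformizations of $F$.

**(ii)** By Theorem 2, level $\gamma+1$ proves everything that level $\gamma$ does. Put $\xi=\omega^\gamma+3$, and choose $E_0\subseteq2^\omega$ that is $\Sigma^0_\xi$ but not $\Sigma^0_{\omega^\gamma+2}$. Extend it to a countable family $(E_j)$ of $\Sigma^0_\xi$ sets in which each member is either clopen or of the form
$$E_j=\bigcup_m\,(2^\omega\setminus E_{c(j,m)}),$$
where the $E_{c(j,m)}$ have strictly smaller class. Here clopen sets have class 0.

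For $x\in2^\omega$, impose the following conditions on $y\in\mathbb N^\omega$.

- If $E_j$ is clopen, $y_j$ is the indicator of $x\in E_j$.
- Otherwise $y_j=m+1$ for the least $m$ with $y_{c(j,m)}=0$, and $y_j=0$ if there is no such $m$.

These conditions define a closed set $F$. By induction on class, each $x$ has a unique solution $y$, and $y_j\ne0$ exactly when $x\in E_j$. The unique selector for $B_F$ is therefore $\Sigma^0_{\xi+1}$-measurable, but not $\Sigma^0_{\omega^\gamma+2}$-measurable. By Theorem 2, level $\gamma+1$ suffices and level $\gamma$ does not.

**(iii)** There is a closed $F\subseteq\mathbb N^\omega\times\mathbb N^\omega$ with full projection and no Borel uniformization [Ke, 18.17]. Apply Theorems 1 and 2(b) to $B_F$. ∎

## 8. Optimality

Fix a structure $\mathfrak M$ in a countable language. An *$\mathfrak M$-rule* is a countable many-sorted first-order theory. Its language describes two automata, a copy of $\mathfrak M$, and a binary relation $<$, and it may have further sorts and symbols. A *proof* for $(A,B)$ is a model, of any size, in which the automata are $A$ and $B$, the copy is $\mathfrak M$ itself, and $<$ is well-founded.

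The method of [GV] is such a rule over $\mathbb N$, which serves to express image-finiteness. Ranked simulations form such a rule over the hereditarily finite sets built on the ordered set $\omega_1$. Names, invariants and assignments $\rho$ are elements of this structure. Buffers are described by their lengths and letters, and norms take values in a sort well-ordered by $<$.

**Proof of Theorem 4.** The structure just described has size $\aleph_1$, so Theorem 1 gives the upper bound.

For the lower bound we follow Sistla's complexity argument. Choose a set $S\subseteq\mathbb N^\omega$ that is $\Pi^1_2$ but not $\Sigma^1_2$. For a suitable tree $T$,
$$z\in S\iff\forall x\,\exists y\,\forall n\ (z{\restriction}n,x{\restriction}n,y{\restriction}n)\in T .$$
Let $A$ have one state and a loop for each natural number. The states of $B_z$ are the pairs of finite sequences of equal length, and its start state is the empty pair. It has a step $(\sigma,\eta)\xrightarrow{a}(\sigma a,\eta b)$ when $(z{\restriction}(|\sigma|+1),\sigma a,\eta b)\in T$. Then $z\in S$ exactly when $A\le_T B_z$.

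Suppose $\mathfrak M$ is countable. By Löwenheim–Skolem, any proof for $(A,B_z)$ has a countable elementary substructure containing both automata and $\mathfrak M$. This substructure is again a proof. The existence of a countable proof is a $\Sigma^1_2$ condition on $z$, since satisfaction is Borel and well-foundedness is $\Pi^1_1$. A sound and complete rule would therefore make $S$ a $\Sigma^1_2$ set, a contradiction.

Finally, let $\mathfrak M$ be arbitrary, and put $\mu=\max(|\mathfrak M|,\aleph_0)$. Let $A$ have one state and a loop for each ordinal $\eta<\mu^+$. The states of $B$ are the ordinals $\xi<\mu^+$, all of them start states, with $\xi\xrightarrow{\eta}\xi$ exactly when $\eta<\xi$. Countable subsets of $\mu^+$ are bounded, so $A\le_T B$.

A complete rule gives a proof for $(A,B)$. Choose a chain $\mathcal S_0\subseteq\mathcal S_1\subseteq\cdots$ of elementary substructures of this proof, each of size $\mu$ and containing $\mathfrak M$. Arrange that $\mathcal S_{n+1}$ contains a letter $\eta_n$ above all states of $B$ in $\mathcal S_n$. The union of the chain is a proof for a pair of subautomata $(A',B')$. The word $\eta_0\eta_1\cdots$ is a trace of $A'$. It is not a trace of $B'$, because each state of $B'$ lies below some $\eta_n$. So the rule is unsound. ∎
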